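\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}

\begin{document}
\title[High degree curves containing few points]{A short proof of the lower bound for high degree curves containing few points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq\Real^2$ be a large finite set that lies on no curve of degree $d$, and let $\Oc_{d,n}(A)$ consist of the curves of degree $d$ that are determined by $A$ and pass through at most $n$ of its points. Huicochea proved that
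\begin{equation*}
\left|\Oc_{d,\frac{3d^2-3d+4}{2}}(A)\right|=\Omega_d\left(|A|^d\right).
\end{equation*}
We give a short proof, for every $d$, which quotes only B\'ezout's theorem and the classical inequalities of Melchior and of Kelly and Moser. In particular, it does not use the Green--Tao structure theorem. We also raise the exponent in Huicochea's second main theorem from $\binom{d+2}{2}-3$ to the optimal value $\binom{d+2}{2}-2$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d$ and $n$ are positive integers, $A$ is a finite subset of $\Real^2$, $\Pro^2$ is the real projective plane, and $[a,b]$ is the set of integers from $a$ to $b$. We put
\begin{equation*}
N_k:=\binom{k+2}{2},\qquad N:=N_d.
\end{equation*}
The zero set in $\Real^2$ of $f\in\Real[x,y]$ is written $\Zc(f)$, and it is called a \emph{curve of degree $d$} when $\deg f=d$. Such a curve $C$ is \emph{determined by $A$} when no other curve of degree $d$ contains $C\cap A$. The curves of degree $d$ determined by $A$ with $|C\cap A|\leq n$ form the family $\Oc_{d,n}(A)$.

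A line is \emph{ordinary} for a set if it contains exactly two of its points. By the Sylvester--Gallai theorem, each finite noncollinear set has an ordinary line. L. M. Kelly and W. O. J. Moser made this quantitative.

\begin{thm}\label{KM}
A finite noncollinear set $S\subseteq\Pro^2$ has at least $\frac37|S|$ ordinary lines.
\end{thm}
\begin{proof}
See \cite{KM}.
\end{proof}

For large sets, B. Green and T. Tao \cite{GT} obtained the sharp constant $\frac12$ by means of a deep structure theorem. J. Wiseman and P. Wilson \cite{WW} conjectured that $\Oc_{d,N-1}(A)\neq\emptyset$ whenever $A$ lies on no curve of degree $d$, and they proved this for $d=2$; other proofs for conics appear in \cite{BVZ}, \cite{CZ}, \cite{Cz}. For large sets and $d=3$, A. Cohen and F. de Zeeuw \cite{CZ} found a cubic through exactly nine points, though not necessarily one determined by them. For arbitrary degree, M. Huicochea \cite[Thm. 1.5]{Hu} established the following theorem, which is the subject of this paper.

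\begin{thm}\label{main}
For every $d\geq1$ there are $c_1=c_1(d)>0$ and $c_2=c_2(d)>0$ such that, if $|A|>c_1$ and $A$ lies on no curve of degree $d$, then
\begin{equation*}
\left|\Oc_{d,\frac{3d^2-3d+4}{2}}(A)\right|\geq c_2|A|^d.
\end{equation*}
\end{thm}

The exponent $d$ is optimal \cite[Thm. 1.6]{Hu}. The only earlier proof known to us is the original one. It quotes the cases $d\leq2$ from other papers. For $d\geq3$ it combines a long inductive construction with a count of the ordinary lines that avoid a given finite set \cite[Lemma 2.5]{BVZ}, and this count rests on the Green--Tao structure theorem. Our proof needs neither ingredient. The case $d=1$ is Theorem \ref{KM}, and we prove all the cases $d\geq 2$.

The same tools give a second result in a few lines.

\begin{thm}\label{second}
For every $d\geq1$ and $n\geq N-1$ there are $c_3=c_3(d,n)>0$ and $c_4=c_4(d,n)>0$ such that, if $|A|>c_3$, $A$ lies on no curve of degree $d$, and no $n$ points of $A$ lie on two different curves of degree $d$, then
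\begin{equation*}
\left|\Oc_{d,2n+1-N}(A)\right|\geq c_4|A|^{N-2}.
\end{equation*}
\end{thm}

In \cite[Thm. 1.7]{Hu} this is proved for $d\geq3$ with the exponent $N-3$, and the best exponent is left open. The examples of \cite[Thm. 1.8]{Hu} have at most $\binom{|A|-1}{N-2}$ such curves, so $N-2$ is optimal.

Here is an outline of the proof of Theorem \ref{main}, with the sources of the ideas that we borrow.
\begin{enumerate}
\item[i)] The curves of degree $d$ through $N-3$ independent points of $A$ correspond to the lines of a projective plane, and ordinary lines there give curves determined by $A$. This reduction is used in \cite{WW}, \cite{BVZ}, \cite{CZ}, \cite{Hu}, and for hyperplanes in \cite{BM}. The difficulty is that a whole curve may be contracted to one point of that plane.

\item[ii)] Suppose that every curve of degree $d$ misses a fixed proportion of $A$. For $d\geq3$ we choose the $N-3$ points at random from $d+1$ suitable subsets of $A$, taking $d-1,d-1,d-1,d-2,\ldots,1$ points from them. One dimension count then shows that \emph{no} curve is contracted, so there is nothing for the ordinary lines to avoid. This is the main new step. The numbers are a truncation of the sequence $d+1,d,\ldots,1$ used in Radon's interpolation sets \cite{Ra}. For $d=2$ we use instead a counting version of the existence proofs in \cite{BVZ} and \cite[Sec. 3]{CZ}.

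\item[iii)] Suppose that a curve of degree $d$, possibly reducible, contains almost all of $A$. As in \cite[Sec. 3]{Hu}, we fix an interpolation set outside one component and choose the other points on that component. A union bound shows that half of the choices give a curve with at most $d^2+1$ points of $A$. No theorem on ordinary lines is needed here; compare \cite[Lemma 4.6.ii]{Hu} for an irreducible curve.
\end{enumerate}

Section 2 collects the tools. Section 3 carries out the random choice in ii), and Section 4 contains the reduction i) and its application to conics. Step iii) and the remaining deductions are in Section 5.

\section{Preliminaries}

The word \emph{large} and the symbol $\Omega$ refer to constants that depend only on $d$ (and on $n$ in the proof of Theorem \ref{second}). Let $V_k$ be the space of polynomials in $\Real[x,y]$ of degree at most $k$, so that $\dim V_k=N_k$. For $X\subseteq\Real^2$, let $I_k(X)$ be the subspace of those that vanish on $X$, which always means at every point of $X$. A direct computation gives
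\begin{equation}\label{sum}
N_a+N_b=N_{a+b}+1-ab\qquad(a,b\geq0).
\end{equation}

Apart from Theorem \ref{KM}, we quote only the next two results, due to B\'ezout and Melchior. The second is needed only for $d=2$.

\begin{thm}\label{Bez}
If $f,g\in\Real[x,y]$ are nonzero and coprime, then $|\Zc(f)\cap\Zc(g)|\leq\deg f\cdot\deg g$.
\end{thm}
\begin{proof}
See \cite[Ch. I.7]{Ha}.
\end{proof}

\begin{thm}\label{Mel}
If $A$ is not collinear and $t_k$ is the number of lines with exactly $k$ points of $A$, then $t_2\geq3+\sum_{k\geq4}(k-3)t_k$.
\end{thm}
\begin{proof}
See \cite{Me} or \cite{KM}.
\end{proof}

The first lemma lets us work with polynomials instead of curves.

\begin{lem}\label{dict}
Let $X\subseteq A$.
\begin{enumerate}
\item[i)] If $\dim I_d(X)\geq1$, then $X$ lies on a curve of degree $d$. If $\dim I_d(X)\geq2$, then it lies on two different ones.
\item[ii)] If $I_d(X)$ is spanned by $f\neq0$, then $\Zc(f)$ is a curve of degree $d$ determined by $A$.
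\end{enumerate}
\end{lem}
\begin{proof}
Multiplying a nonzero element of $I_d(X)$ by a power of $x$ gives a curve $C\supseteq X$ of degree $d$. If $\dim I_d(X)\geq2$, do the same for $X\cup\{\ab\}$ with $\ab\in\Real^2\setminus C$. This proves i). In ii) we have $\deg f=d$, since otherwise $xf\in I_d(X)$. Any curve of degree $d$ containing $\Zc(f)\cap A$ has its equation in $I_d(X)$, so it is $\Zc(f)$.
\end{proof}

The next lemma, also needed only for $d=2$, is proved as in \cite[Lemma 2.2]{BVZ}.

\begin{lem}\label{avoid}
If $S\subseteq\Pro^2$ is finite and noncollinear and $\ub\in\Pro^2\setminus S$, then some ordinary line of $S$ misses $\ub$.
\end{lem}
\begin{proof}
Otherwise all ordinary lines of $S$ and of $S\cup\{\ub\}$ pass through $\ub$. By Theorem \ref{KM}, at least $\frac37|S|$ lines through $\ub$ contain exactly two points of $S$, and at least $\frac37|S|$ contain exactly one. This gives $|S|\geq\frac97|S|$, which is absurd.
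\end{proof}

Call a nonempty finite set $P\subseteq\Real^2$ \emph{$\theta$-uniform} if every $f\in V_d$ either vanishes on $P$ or has at most $\theta|P|$ zeros in $P$. Theorem \ref{Bez} provides examples.

\begin{rem}\label{unif}
Let $p\in V_d$ be irreducible and $P\subseteq\Zc(p)$ be finite and nonempty. Any $f\in V_d$ with more than $d^2$ zeros in $P$ is a multiple of $p$. In particular, $P$ is $\frac{d^2}{|P|}$-uniform.
\end{rem}

Random points of uniform sets obey an estimate of Schwartz--Zippel type.

\begin{lem}\label{random}
Let $W$ be a subspace of $V_d$ and let $P_1,\ldots,P_m$ be $\theta$-uniform. Choose $\bb_i\in P_i$ independently and uniformly at random, and put $W':=W\cap I_d(\{\bb_1,\ldots,\bb_m\})$. With probability at least $1-m\theta$, either $\dim W'=\dim W-m$, or there is an $i$ such that all of $W'$ vanishes on $P_i$.
\end{lem}
\begin{proof}
Impose the conditions $f(\bb_i)=0$ on $W$ one at a time. Say that step $i$ fails if some element of the current space does not vanish on $P_i$, and yet the dimension does not drop. Then $\bb_i$ is a zero of that element, so step $i$ fails with probability at most $\theta$, whatever the earlier points are. If no step fails, one of the two alternatives holds.
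\end{proof}

\section{Families $\Bc_d(A)$}

Let $\Bc_d(A)$ be the family of sets $B\subseteq A$ such that $|B|=N-3$, $\dim I_d(B)=3$, and any two linearly independent elements of $I_d(B)$ are coprime. Fix
\begin{equation*}
\varepsilon:=\frac{1}{8d^3N},\qquad \eta:=\frac{1}{dN2^N},
\end{equation*}
and call $A$ \emph{spread} if $|A\setminus\Zc(f)|\geq\varepsilon|A|$ for every nonzero $f\in V_d$. We show here that $\Bc_d(A)$ has many elements when $A$ is spread and $d\geq3$. First we find the sets from which the points will be drawn.

\begin{lem}\label{sources}
If $A$ is large and spread, then it has $\eta$-uniform subsets $A_1,\ldots,A_{d+1}$ of size $\Omega(|A|)$, not necessarily distinct, for which the following holds. If a nonzero $g\in V_d$ vanishes on $A_t$ for exactly $j$ indices $t$, then $g$ has a factor of degree at least $j$ with no zero in the remaining sets $A_t$.
\end{lem}
\begin{proof}
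Put $\delta:=\varepsilon\eta/d$. Call an irreducible element of $V_d$, taken up to scalars, \emph{rich} if it has at least $\delta|A|$ zeros in $A$. There are two cases.
\begin{enumerate}
\item[$\bullet$] The degrees of the rich polynomials add up to at most $d$. Let $R$ be the set of points of $A$ where none of them is zero. Since $A$ is spread, $|R|\geq\varepsilon|A|$. By factoring, a nonzero element of $V_d$ has at most $d\delta|A|\leq\eta|R|$ zeros in $R$. Take $A_t:=R$ for all $t$. Then $j=0$ for every $g$, and the factor $1$ works.

\item[$\bullet$] There are distinct rich polynomials $p_1,\ldots,p_r$, with $r\leq d+1$, whose degrees add up to at least $d+1$. Let $Q_i$ be the set of points of $A$ on $\Zc(p_i)$ and on no other $\Zc(p_l)$. By Theorem \ref{Bez}, $|Q_i|\geq\delta|A|-d^3\geq d^2/\eta$. By Remark \ref{unif}, $Q_i$ is $\eta$-uniform, and $g$ vanishes on $Q_i$ exactly when $p_i$ divides $g$. List each $Q_i$ exactly $\deg p_i$ times, and let $A_1,\ldots,A_{d+1}$ be the first $d+1$ entries. The product of the $p_i$ that divide $g$ is the required factor.\qedhere
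\end{enumerate}
\end{proof}

\begin{lem}\label{many}
If $d\geq3$ and $A$ is large and spread, then $|\Bc_d(A)|=\Omega\left(|A|^{N-3}\right)$.
\end{lem}
\begin{proof}
The sequence $d+1,d,\ldots,1$ has sum $N$, and for $j\in[1,d]$ its first $j$ terms have sum $N-N_{d-j}$. Subtract $2$ from the first term and $1$ from the second to obtain
\begin{equation*}
(w_1,\ldots,w_{d+1}):=(d-1,d-1,d-1,d-2,\ldots,1).
\end{equation*}
This sequence is nonincreasing and has sum $N-3$. Moreover,
\begin{equation}\label{weights}
\text{for $j\in[1,d]$, any $j$ of its terms have sum at most }N-N_{d-j}-2.
\end{equation}
Form a list $P_1,\ldots,P_{N-3}$ by repeating $w_t$ times each set $A_t$ of Lemma \ref{sources}, and choose $\bb_i\in P_i$ independently and uniformly at random. For $J\subseteq[1,N-3]$ write $B_J:=\{\bb_i:i\in J\}$, and put $B:=B_{[1,N-3]}$.

Apply Lemma \ref{random} to $W=V_k$ and the points indexed by $J$, for every $k\in[0,d]$ and every $J$. Since $(d+1)2^{N-3}N\eta\leq\frac12$, with probability at least $\frac12$ the following holds for all $k$ and $J$:
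\begin{equation}\label{generic}
|J|=N_k-\dim I_k(B_J),\ \text{ unless all of $I_k(B_J)$ vanishes on some $P_i$ with $i\in J$.}
\end{equation}
There are $\Omega(|A|^{N-3})$ such tuples, and each set arises from a bounded number of them. It therefore suffices to show that (\ref{generic}) implies $B\in\Bc_d(A)$.

Suppose that $gh_1,gh_2\in I_d(B)$ are linearly independent, where $h_1,h_2$ are coprime and $k:=\deg g\geq1$. Independence forces $k\leq d-1$. Let $j$ be the number of indices $t$ such that $g$ vanishes on $A_t$, and write $g=g_0g_1$, where $g_0$ is the factor given by Lemma \ref{sources}. Thus $j\leq k$ and $g_1\in V_{k-j}$. Partition $[1,N-3]$ into
\begin{gather*}
J_0:=\{i:\ g\text{ vanishes on }P_i\},\\
J_1:=\{i\notin J_0:\ g(\bb_i)=0\},\qquad J_2:=\{i:\ g(\bb_i)\neq0\}.
\end{gather*}
For $i\in J_1$ we have $g_0(\bb_i)\neq0$, so $g_1\in I_{k-j}(B_{J_1})$; also, $g_1$ vanishes on no $P_i$ with $i\in J_1$. Next, $h_1,h_2\in I_{d-k}(B_{J_2})$, and by Theorem \ref{Bez} they do not both vanish on any $P_i$. Hence (\ref{generic}) gives
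\begin{equation*}
|J_1|\leq N_{k-j}-1,\qquad |J_2|\leq N_{d-k}-2.
\end{equation*}
Using (\ref{sum}), we conclude that
\begin{equation*}
|J_0|\geq N-N_{k-j}-N_{d-k}=N-N_{d-j}-1+(k-j)(d-k).
\end{equation*}
But $|J_0|$ is the sum of $j$ of the numbers $w_t$. If $j\geq1$, this contradicts (\ref{weights}). If $j=0$, it says that $k(d-k)\leq1$, which is false because $d\geq3$.

So any two linearly independent elements of $I_d(B)$ are coprime. Such a pair exists because $\dim I_d(B)\geq3$, and its members do not both vanish on any $P_i$. Now (\ref{generic}) with $k=d$ and $J=[1,N-3]$ gives $\dim I_d(B)=3$, which also forces $|B|=N-3$.
\end{proof}

\section{From curves to lines}

Suppose that $I_d(A)=\{0\}$, and let $B\subseteq A$ satisfy $|B|=N-3$ and $\dim I_d(B)=3$. Take a basis $f_1,f_2,f_3$ of $I_d(B)$, let $E\supseteq B$ be its set of common zeros in $A$, and define
\begin{equation*}
\varphi:A\setminus E\longrightarrow\Pro^2,\qquad \varphi(\ab)=[f_1(\ab):f_2(\ab):f_3(\ab)].
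\end{equation*}
Let $S$ be the image of $\varphi$. The nonzero elements $f=\sum r_if_i$ of $I_d(B)$, up to scalars, correspond bijectively to the lines $L_f:=\{\sum r_iz_i=0\}$ of $\Pro^2$, and
\begin{equation}\label{pull}
\Zc(f)\cap A=E\cup\varphi^{-1}(L_f).
\end{equation}
In particular, $S$ is not collinear. For $\ub=[u_1:u_2:u_3]\in S$, put
\begin{equation*}
W_\ub:=\left\{\sum r_if_i:\ \sum r_iu_i=0\right\},\qquad F_\ub:=E\cup\varphi^{-1}(\ub).
\end{equation*}
The space $W_\ub$ has dimension $2$ and determines $\ub$, and $F_\ub$ is its set of common zeros in $A$.

\begin{lem}\label{proj}
Let $A$ and $B$ be as above.
\begin{enumerate}
\item[i)] If $\ub,\vb\in S$ span an ordinary line of $S$, then $A$ determines a curve $C$ of degree $d$ with $C\cap A=F_\ub\cup F_\vb$. Thus $B\subseteq C$ and $|C\cap A|\leq|F_\ub|+|F_\vb|-N+3$.
\item[ii)] If $|F_\ub|\leq k$ for all $\ub\in S$, then at least $\frac{3}{7k}|A|$ curves of $\Oc_{d,2k-N+3}(A)$ contain $B$.
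\end{enumerate}
\end{lem}
\begin{proof}
Let $L_f$ be the line in i). By (\ref{pull}), $\Zc(f)\cap A=F_\ub\cup F_\vb$. A nonzero element of $I_d(F_\ub\cup F_\vb)$ lies in $I_d(B)$ and its line contains $\ub$ and $\vb$, so it is a scalar multiple of $f$. Lemma \ref{dict}.ii and the inclusion $B\subseteq F_\ub\cap F_\vb$ now give i).

In ii), the sets $F_\ub$ cover $A$, so $|S|\geq|A|/k$. Different ordinary lines give different sets $F_\ub\cup F_\vb$, so the claim follows from i) and Theorem \ref{KM}.
\end{proof}

Lemma \ref{many} does not extend to $d=2$, since the conics through three noncollinear points contract the sides of their triangle. We handle this by choosing triangles whose sides, with at most one exception, contain few points.

\begin{lem}\label{conics}
If $d=2$ and $A$ is large and spread, then $|\Oc_{2,5}(A)|=\Omega\left(|A|^2\right)$.
\end{lem}
\begin{proof}
Call a line \emph{short} if it contains at most three points of $A$. Call a noncollinear triple in $A$ \emph{good} if its three sides are short, or if two of them are short and $I_3(A)=\{0\}$. We first show that there are $\Omega(|A|^2)$ good triples.
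\begin{enumerate}
\item[$\bullet$] Suppose that $I_3(A)$ has a nonzero element. Its linear factors define a set $\Lambda$ of at most three lines, and all other lines are short. Choose three points of $A$ in turn. Each must avoid the pairwise intersections of the lines of $\Lambda$, the at most two lines of $\Lambda$ through earlier points, and the affine span of the earlier points (which is empty, a point or a short line). As $A$ is spread, each step offers at least $\varepsilon|A|-6$ choices. No side belongs to $\Lambda$, so the triple is good.

\item[$\bullet$] Suppose that $I_3(A)=\{0\}$. Among the lines spanned by $A$, let $r(\ab)$ count those through $\ab\in A$, and let $s(\ab)$ count the short ones through $\ab$. For $\ab\neq\bb$, a point off the line $\ab\bb$ is determined by the lines joining it to $\ab$ and $\bb$, so $r(\ab)r(\bb)\geq\varepsilon|A|$. Hence $r(\ab)\geq\sqrt{\varepsilon|A|}$ with at most one exception. Theorem \ref{Mel} gives $\sum_{k\geq4}kt_k\leq4t_2$, and therefore
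\begin{equation*}
\sum_{\ab\in A}s(\ab)=2t_2+3t_3\geq\frac13\sum_{k\geq2}kt_k=\frac13\sum_{\ab\in A}r(\ab)=\Omega\left(|A|^{3/2}\right).
\end{equation*}
By convexity, $\sum_{\ab}\binom{s(\ab)}{2}=\Omega(|A|^2)$. Each pair of lines counted by this sum forms two sides of a good triple, and each triple arises from at most three pairs.
\end{enumerate}

A conic of $\Oc_{2,5}(A)$ contains at most ten triples, so it remains to find one through a given good triple $B$. We have $\dim I_2(B)=3$, so the construction above applies. If $|F_\ub|\leq4$ for all $\ub\in S$, we use Lemma \ref{proj}.ii.

Suppose instead that $|F_\ub|\geq5$ for some $\ub\in S$. By Theorem \ref{Bez}, $W_\ub$ has a basis $\ell\ell_1,\ell\ell_2$ with $\deg\ell=1$ and $\ell_1,\ell_2\in V_1$. As $\ell_1$ and $\ell_2$ have at most one common zero, the line $\Zc(\ell)$ contains all but at most one point of $F_\ub$. It is therefore a side of $B$ that is not short. Since $B$ is good, it is the only such side, and $I_3(A)=\{0\}$. If $\bb\in B$ is the opposite vertex, then $W_\ub=\ell\cdot I_1(\{\bb\})$, by comparing dimensions. Thus $\ub$ is the only point of $S$ with $|F_\ub|\geq5$, and $F_\ub\subseteq\Zc(\ell)\cup\{\bb\}$.

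If $S\setminus\{\ub\}$ lay on a line $L_f$, then $\ell f$ would be a nonzero element of $I_3(A)$. So Lemma \ref{avoid} applies to $S\setminus\{\ub\}$ and gives an ordinary line of $S$ missing $\ub$. By Lemma \ref{proj}.i, $A$ determines a conic through $B$ with at most $4+4-3=5$ points of $A$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{KM} we may assume that $d\geq2$. By Lemma \ref{dict}.i, $I_d(A)=\{0\}$. Note that
\begin{equation*}
M:=\frac{3d^2-3d+4}{2}=2d^2-N+3=d^2+1+\binom{d-1}{2}.
\end{equation*}

\emph{Case i) $A$ is spread.} For $d=2$, apply Lemma \ref{conics}. Let $d\geq3$ and $B\in\Bc_d(A)$. Each $W_\ub$ is spanned by two coprime polynomials, so $|F_\ub|\leq d^2$ by Theorem \ref{Bez}. By Lemma \ref{proj}.ii, $B$ lies on $\Omega(|A|)$ curves of $\Oc_{d,M}(A)$. Each of these curves contains at most $2^M$ subsets of $A$, so Lemma \ref{many} yields $|\Oc_{d,M}(A)|=\Omega(|A|^{N-2})$. This suffices, as $N-2\geq d$.

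\medskip
\emph{Case ii) $A$ is not spread.} Take a nonzero element of $V_d$ whose zero set misses fewer than $\varepsilon|A|$ points of $A$. Let $h$ be the product of its irreducible factors with more than $2d^2$ zeros in $A$, each taken once, and put $e:=\deg h\leq d$. Then
\begin{equation}\label{few}
|A\setminus\Zc(h)|\leq\varepsilon|A|+2d^3.
\end{equation}
Hence $h$ has an irreducible factor $p$ such that $P:=A\cap\Zc(p)$ has at least $\frac{|A|}{2d}$ points. Put $s:=d-\deg p$ and $m:=N-N_s-1$. As $s\leq d-1$, we have $m\geq d$.

We first choose $B_0\subseteq A\setminus P$ with
\begin{equation}\label{Bzero}
|B_0|=N_s,\qquad I_s(B_0)=\{0\},\qquad |B_0\setminus\Zc(h)|\leq N_{d-e}.
\end{equation}
We have $I_s(A\setminus P)=\{0\}$, because multiplication by $p$ maps this space into $I_d(A)$. So, starting from the empty set, we can add points of $A\setminus P$ that each lower $\dim I_s$ by one, until the dimension is zero. Take them from $Y:=(A\cap\Zc(h))\setminus P$ for as long as possible; then exactly $\dim I_s(Y)$ of them lie outside $Y$. Every irreducible factor of $h/p$ has more than $d^2$ zeros in $Y$ by Theorem \ref{Bez}, so $h/p$ divides all elements of $I_s(Y)$ by Remark \ref{unif}. Hence $\dim I_s(Y)\leq N_{d-e}$, and (\ref{Bzero}) holds.

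The set $B_0$ has two further properties.
\begin{enumerate}
\item[$\bullet$] No nonzero element of $I_d(B_0)$ vanishes on $P$. Indeed, it would be a multiple of $p$, and the quotient would lie in $I_s(B_0)$.
\item[$\bullet$] For every $\ab\in\Real^2\setminus B_0$ we have $\dim I_d(B_0\cup\{\ab\})=m$. Indeed, by (\ref{Bzero}) every function on $B_0$ is the restriction of an element of $V_s$, so $\dim I_d(B_0)=m+1$. Take $\ell\in V_1$ that is zero at $\ab$ and at no point of $B_0$, and $g\in V_s$ equal to $1/\ell$ on $B_0$. Then $1-\ell g$ lies in $I_d(B_0)$ and is nonzero at $\ab$.
\end{enumerate}

Let $T$ consist of the points of $A\setminus(\Zc(h)\cup B_0)$ together with one point of $\Zc(q)\setminus B_0$ for each irreducible factor $q$ of $h$; such a point exists because $N_s\leq2d^2$. By (\ref{few}), $1\leq|T|\leq2\varepsilon|A|$. Choose $\bb_1,\ldots,\bb_m\in P$ independently and uniformly at random, and put $X:=B_0\cup\{\bb_1,\ldots,\bb_m\}$. For each $\ab\in T$, apply Lemma \ref{random} to $W=I_d(B_0\cup\{\ab\})$, with $P_i=P$ and $\theta=d^2/|P|$. By the two properties above, either alternative in that lemma gives $W'=\{0\}$. Thus
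\begin{equation}\label{miss}
I_d(X\cup\{\ab\})=\{0\}\quad\text{for all }\ab\in T,
\end{equation}
except with probability at most $|T|md^2/|P|\leq4\varepsilon d^3N=\frac12$.

Assume (\ref{miss}). Since $|X|\leq N-1$ and $T\neq\emptyset$, the space $I_d(X)$ is spanned by one polynomial $f\neq0$, and $f$ has no zero in $T$. By the choice of $T$, $f$ is coprime to $h$ and all its zeros in $A\setminus\Zc(h)$ belong to $B_0$. Theorem \ref{Bez} and (\ref{Bzero}) give
\begin{equation*}
|\Zc(f)\cap A|\leq de+N_{d-e}=de+(d-e)\frac{d-e+3}{2}+1\leq d^2+1\leq M,
\end{equation*}
where we used $d-e+3\leq2d$. By Lemma \ref{dict}.ii, $\Zc(f)\in\Oc_{d,M}(A)$. This curve contains $\bb_1,\ldots,\bb_m$, so it arises from at most $M^m$ tuples. Therefore
\begin{equation*}
|\Oc_{d,M}(A)|\geq\frac{|P|^m}{2M^m}=\Omega\left(|A|^d\right).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
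By Lemma \ref{dict}.i, $I_d(A)=\{0\}$, and every subspace of $V_d$ of dimension at least $2$ has at most $n-1$ common zeros in $A$. Choose $N-3$ points of $A$ in turn, so that each lowers $\dim I_d$ by one. Each step offers at least $|A|-n+1$ choices. We obtain $\Omega(|A|^{N-3})$ sets $B\subseteq A$ with $|B|=N-3$ and $\dim I_d(B)=3$.

For each such $B$ and each $\ub\in S$ we have $|F_\ub|\leq n-1$, because $\dim W_\ub=2$. By Lemma \ref{proj}.ii, $B$ lies on $\Omega(|A|)$ curves of $\Oc_{d,2n+1-N}(A)$. Each of these curves contains at most $2^{2n}$ subsets of $A$, so there are $\Omega(|A|^{N-2})$ curves in all.
\end{proof}

\end{document}
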